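\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{example}[equation]{Example}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\p}{\partial}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fd}{{\mathfrak d}}
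\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\Gb}{{\overline G}}
\newcommand{\even}{{\overline 0}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\SO}{{\bf SO}}
\newcommand{\PGL}{{\bf PGL}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Ga}{{\bf G}_a}
\newcommand{\Out}{{\bf Out}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\title{Finite Simple Conformal Superalgebras\\ over Curves and their Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.} We classify the finite simple Lie conformal superalgebras over the differential ring of Laurent polynomials, and over every smooth affine curve with a nowhere vanishing vector field. As applications, we find all forms of all noncurrent finite simple Lie conformal superalgebras, for arbitrary faithfully flat splitting extensions, and we decide when the associated superconformal algebras are isomorphic.
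\end{small}

{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Schwimmer and Seiberg \cite{SS} observed that the $N=2$ superconformal algebra can be twisted in only two inequivalent ways, while the $N=4$ algebra has a continuous family of twists. Kac, Lau and Pianzola \cite{KLP} accounted for this difference by introducing conformal superalgebras over differential rings. Let $R=k[t^{\pm1}]$ and $\widehat R=\bigcup_m k[t^{\pm1/m}]$, with derivation $d/dt$. A twisted loop algebra of a $k$-conformal superalgebra $\A$ is an $R$-conformal superalgebra $\F$ that becomes isomorphic to $\A\ot_kR$ over $\widehat R$. The corresponding superconformal algebra is $\Alg(\F)=\F/\p\F$. The main theorems of \cite{KLP} say that the $N=2$ algebra has two forms split by $\widehat R$, and that those of the $N=4$ algebra correspond to the conjugacy classes of elements of finite order in $\PGL_2(k)$.

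Chang and Pianzola obtained analogous results for $N=1,2,3$ \cite{CP1} and for the large $N=4$ algebra \cite{CP2}, and Chang studied the automorphism functor for $N=4$ \cite{Ch}. Recently Chen, Liu and Yang \cite{CLY} proved that the amended Kac--van de Leur list contains every simple superconformal algebra with diagonal $L_0$, bounded multiplicities and support in finitely many cosets of $\Z$. Their proof identifies the Lie superalgebras obtained from diagonalizable twists of any order. Their main theorem allows different entries of the list to be isomorphic.

These results suggest three questions, in increasing order of generality. What are the forms split by $\widehat R$ of the other algebras classified by Fattori and Kac \cite{FK}? What are the forms split by an arbitrary faithfully flat differential extension? And what are {\em all} the finite simple $R$-conformal superalgebras, whether or not they are forms?

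We answer the last question in Theorem \ref{main}, over any smooth affine curve $X$ with a nowhere vanishing vector field. No grading and no Virasoro element are assumed. A finite simple conformal superalgebra over $X$ is either a current algebra supported at one point, or is given by
\begin{itemize}
\item a finite, possibly ramified, cover $Y\to X$,
\item a simple linearly compact Lie superalgebra $\fs$ of growth one, and
\item a torsor on $Y$ under an explicit linear algebraic group, tied to the tangent bundle of $Y$, with a connection on the induced torsor under the group of {\em outer} automorphisms of $\fs$.
\end{itemize}
These data are complete invariants. The forms of the noncurrent algebras of \cite{FK} are exactly the cases with $Y=X$ (Theorem \ref{forms}). Over $k[t^{\pm1}]$ the outcome is Table 1, where connections are counted up to algebraic gauge equivalence (Theorem \ref{laurent}).

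\begin{center}
Table 1\\[2mm]
\begin{tabular}{l|l}
$\A$ & forms of $\A\ot_k k[t^{\pm1}]$\\ \hline
$W_N$ $(N\ne1)$, $CK_6$ & one\\
$K_N$ $(N\ge1,\ N\neq4)$, $K_4'$ & two\\
$S_{N,a}$ ($N\ge3$ odd) & $\Gm$-connections\\
$S_{N,a}$, $\widetilde S_N$ ($N\ge4$ even) & $(\Ga\rtimes\Gm)$-connections\\
$S_{2,a}$, $\widetilde S_2$ & $\PGL_2$-connections
\end{tabular}
\end{center}

The $N=2$ algebra is $K_2\simeq W_1$, and the $N=4$ algebra is $S_2=S_{2,0}$. The $N=4$ forms of \cite{KLP} come from the connections that become trivial on a finite cover. Every other connection, regular or irregular, gives a further form. We also carry out, for all these algebras, the second step of the programme of \cite{KLP}: two of the Lie superalgebras $\Alg(\F)$ are isomorphic modulo their centres if and only if their data are related by an isomorphism of curves (Theorem \ref{lie}).

Our method is a relative version of the annihilation algebra method of D'Andrea--Kac \cite{DK} and Fattori--Kac \cite{FK}. It relies on Kac's classification of simple linearly compact Lie superalgebras \cite{K} and on the description of their automorphisms by Cantarini and Kac \cite{CK2}. The duality and the lattices of \S1 belong to Beilinson and Drinfeld's theory of Lie$^*$ algebras \cite[Ch.~2]{BD}. The main difficulty is that the annihilation algebras form a family over $X$ which might degenerate at some points. We show in \S\ref{anchorsec} that simplicity forces the algebra to act transitively on the curve $Y$, and that this makes the family locally trivial.

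Descent along general differential extensions has been studied for differential Lie algebras by Masuoka and Shimada \cite{MS}, and for vertex algebras by Mader, Gannon and Pianzola \cite{MGP}. Mart\'inez, Zelmanov and Zhang \cite{MZZ} construct superconformal algebras over general rings, including algebras of type $S$ for an arbitrary divergence, and prove finiteness theorems for them.

\bigskip

\noindent{\bf Notation:} The field $k$ is algebraically closed of characteristic zero, and base rings are commutative $k$-algebras. Modules, ideals and subalgebras are $\Z/2\Z$-graded, and homomorphisms are even. All conformal superalgebras are Lie. A {\em curve} $Y$ is smooth, connected and affine over $k$. We write $k[Y]$, $\Theta_Y$ and $D_Y$ for its functions, vector fields and differential operators. At a closed point $y$, the maximal ideal is ${\mathfrak m}_y$, the completed local ring is $\cO_y=k[[u]]$, and $K_y=k((u))$. For an operator $T$ we put $T^{(n)}=T^n/n!$.

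\section{Annihilation algebras}

In this section we translate conformal superalgebras into topological Lie superalgebras with a connection, and we obtain a local criterion for simplicity.

\subsection{Differential conformal superalgebras}

Let $(B,\delta)$ be a differential ring, and let $D=D_B=B[\p]$, where $\p r=r\p+\delta(r)$. Following \cite{KLP}, a {\em $B$-conformal superalgebra} is a left $D$-module $\F$ with $k$-bilinear products $a_{(n)}b$ $(n\ge0)$, zero for $n\gg0$, such that
\begin{equation}\label{axioms}
\begin{aligned}
(\p a)_{(n)}b&=-n\,a_{(n-1)}b,& a_{(n)}\p b&=\p(a_{(n)}b)+n\,a_{(n-1)}b,\\
(ra)_{(n)}b&=\textstyle\sum_j\delta^{(j)}(r)\,a_{(n+j)}b,\quad& a_{(n)}(rb)&=r\,(a_{(n)}b)
\end{aligned}
\end{equation}
for $r\in B$, and such that the usual skew-symmetry and Jacobi identities hold.

We call $\F$ {\em finite} if it is finitely generated over $D$, and {\em projective} if it is finite and projective over $D$. An {\em ideal} is a $D$-submodule stable under all $a_{(n)}$. The products span an ideal $\F'$. We call $\F$ {\em simple} if $\F'\ne0$ and its only ideals are $0$ and $\F$. The $0$-product makes $\Alg(\F)=\F/\p\F$ a Lie superalgebra over $k$. Two $B$-conformal superalgebras are {\em forms} of each other if they become isomorphic over some faithfully flat differential extension of $B$.

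\begin{lemma}\label{leading}
Suppose $B$ is a field. Let $I\subseteq\F$ be a $B$-subspace and $0\ne P\in D$. If $(Pa)_{(n)}b\in I$ for all $n$, then $a_{(n)}b\in I$ for all $n$. In particular, $D$-torsion elements are central.
\end{lemma}

\proof Otherwise take the largest $m$ with $a_{(m)}b\notin I$. If $P$ has order $e$, then by (\ref{axioms}) the element $(Pa)_{(m+e)}b$ is a nonzero multiple of $a_{(m)}b$ modulo $I$. \qed

If $B$ is a field, then $D$ is a principal left and right ideal domain. A finitely generated $D$-module is then the sum of a free module and a torsion module, and the latter is finite-dimensional over $B$. The tensor product over $B$ of a free $D$-module with any $D$-module is free.

\subsection{Duality}

By a {\em coalgebra} over $B$ we mean a finitely generated projective $D$-module $C$ with a $D$-linear Lie cobracket $\Delta:C\to C\ot_BC$. Its dual $L=\Hom_B(C,B)$ is a Lie superalgebra over $B$. We give $L$ the topology of pointwise convergence, so that $C$ is its continuous dual. The connection $(\nabla\ell)(c)=\delta(\ell(c))-\ell(\p c)$ is a derivation of the bracket. For a $B$-algebra $U$ we write $L_U=L\hot U=\Hom_B(C,U)$. Replacing $D$ by $D_Y$ defines coalgebras on a curve $Y$; then $L$ carries operators $\nabla_v$ for $v\in\Theta_Y$.

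Put $\tau(r)=\sum_j\delta^{(j)}(r)z^j$. Make $B[[z]]$ a right $D$-module by $f\cdot r=f\tau(r)$ and $f\cdot\p=-\p_zf$. The {\em annihilation algebra} of a projective $\F$ is $L(\F)=B[[z]]\ot_D\F$, with connection $\nabla=\delta-\p_z$ and bracket
\begin{equation}\label{bracket}
[f\ot a,\,g\ot b]=\sum_n\p_z^{(n)}(f)\,g\ot a_{(n)}b.
\end{equation}
Here $B$ and $\delta$ act on the coefficients of power series. Let $C(\F)$ be the continuous dual of $L(\F)$.

\begin{lemma}\label{duality}
The functor $\F\mapsto C(\F)$ is an anti-equivalence from projective conformal superalgebras to coalgebras, and it commutes with base change. The map $a\mapsto1\ot a$ identifies $\Alg(\F)$ with $\ker\nabla=\Hom_D(C(\F),B)$.
\end{lemma}

\proof The functionals $e_n(f)=(\p_z^nf)(0)$ are a basis of the continuous dual of $B[[z]]$, and $\p e_n=e_{n+1}$. So this dual is free of rank one over $D$. Consequently the continuous $B$-multilinear maps $B[[z]]^m\to B[[z]]$ compatible with $\nabla$ are the finite sums
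$$(f_1,\dots,f_m)\mapsto\sum\tau(r_{i_1\dots i_m})\,\p_z^{i_1}f_1\cdots\p_z^{i_m}f_m .$$
The case $m=0$ gives the last assertion and the case $m=1$ gives an anti-equivalence on modules, first for free modules and then for their summands.

Take $m=2$ and integrate by parts. We find that continuous bilinear maps $L(\F_1)\times L(\F_2)\to L(\F_3)$ compatible with $\nabla$ correspond bijectively, through (\ref{bracket}), to systems of products $\F_1\times\F_2\to\F_3$ satisfying (\ref{axioms}). Comparing coefficients of derivatives matches the two versions of skew-symmetry and of the Jacobi identity. All these constructions commute with base change. \qed

Inverting (\ref{bracket}) gives
\begin{equation}\label{inverse}
z^m\ot a_{(n)}b=\sum_i(-1)^{n-i}\binom ni\,[z^i\ot a,\,z^{m+n-i}\ot b].
\end{equation}

\subsection{Lattices}

Let $Y$ be a curve with function field $K$, and let $C_K$ be a free $D_K$-module of rank $n$. Put $V_y=\Hom_{D_K}(C_K,K_y)$. A basis of $C_K$ identifies $V_y$ with $K_y^n$. A {\em lattice} is a finitely generated $D_Y$-submodule $C\subseteq C_K$ with $KC=C_K$. It embeds in a free $D_Y$-module, so it is projective, because $D_Y$ is noetherian and hereditary \cite[Ch.~15]{MR}. Set
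$$M_y(C)=\Hom_{D_Y}(C,\cO_y)\subseteq V_y.$$
By Taylor's formula, evaluation at $y$ identifies $M_y(C)$ with the {\em fibre} $(C/{\mathfrak m}_yC)^*$ of $L$ at $y$.

We shall use Kashiwara's theorem \cite[\S1.6]{HTT}: the functor $V\mapsto D_Y\ot_{k[Y]}V$ is an equivalence from vector spaces over $k[Y]/{\mathfrak m}_y$ to $D_Y$-modules supported at $y$. The simple object is $K_y/\cO_y$.

\begin{lemma}\label{lattice}
{\rm(i)} The map $C\mapsto(M_y(C))_y$ is an inclusion-reversing bijection from lattices to families of open linearly compact subspaces of the $V_y$ that equal $\cO_y^n$ for almost all $y$. An element $c\in C_K$ lies in $C$ if and only if $\langle M_y(C),c\rangle\subseteq\cO_y$ for all $y$.

{\rm(ii)} Let $C_K$ be a coalgebra and $C_1,C_2,C_3$ lattices. Then $\Delta(C_3)\subseteq C_1\ot C_2$ if and only if $[M_y(C_1),M_y(C_2)]\subseteq M_y(C_3)$ for all $y$.
\end{lemma}

\proof (i) After multiplying the basis by a function, we need only consider lattices containing $C_0=D_Y^n$ and families contained in $(\cO_y^n)_y$. We have $C_K/C_0=\bigoplus_y(D_Y\ot K_y/\cO_y)^n$, and
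$$\Hom_{D_Y}(C_K/C_0,\,K_y/\cO_y)=\cO_y^n=M_y(C_0).$$
By Kashiwara's theorem, taking annihilators matches the finitely generated submodules of $C_K/C_0$ with the families in question. The annihilator of $C/C_0$ is $M_y(C)$.

(ii) It suffices to show that $w\in C_K\ot C_K$ lies in $C_1\ot C_2$ if it maps $M_y(C_1)\times M_y(C_2)$ into $\cO_y$ for all $y$. This statement passes to direct summands, so we may take $C_1$ and $C_2$ free. It then says that a bidifferential operator preserving $\cO_y$ has coefficients in $\cO_y$. This follows by applying the operator to the pairs $(u^i,u^j)$ in order of increasing $i+j$. \qed

From now on, $X$ is a curve with a nowhere vanishing vector field $\delta$, and $R=(k[X],\delta)$. For a projective $R$-conformal superalgebra $\F$ we write $M_x(\F)=M_x(C(\F))$. If $K=k(X)$, we write $\F_K=K\ot_R\F$.

\begin{corollary}\label{criterion}
A projective $R$-conformal superalgebra $\F$ is simple if and only if $\F_K$ is simple and no $M_x(\F)$ has a proper open ideal.
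\end{corollary}

\proof A nonzero ideal of $\F$ spans a nonzero ideal of $\F_K$, and every ideal of $\F_K$ is spanned by its intersection with $\F$. By Lemma \ref{lattice} and the proof of Lemma \ref{duality}, the ideals of $\F$ spanning $\F_K$ correspond to the families of open ideals of the $M_x(\F)$ in which almost all members are the whole fibre. \qed

\section{Cartan connections}

This section describes the families of annihilation algebras that will occur, and reduces their classification to finite-dimensional data.

\subsection{The simple superalgebras of growth one}\label{facts}

A linearly compact Lie superalgebra $M$ over a field has {\em linear growth} if it has a basis of neighbourhoods of zero $M=M^0\supseteq M^1\supseteq\cdots$ with $\dim M/M^i=O(i)$ and $[M^i,M^j]\subseteq M^{i+j-e}$ for a fixed $e$. This property passes to quotients. It holds for $L(\F)$ over a field, by the $z$-adic filtration. It holds for the fibres $M_y$ of a coalgebra on a curve, by the $u$-adic filtration of $V_y$.

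We quote the following facts. They hold over any algebraically closed field of characteristic zero; see \cite[\S1]{CK2}.

\begin{description}
\item[(F1)] The infinite-dimensional simple linearly compact Lie superalgebras of linear growth are the algebras $\fs$ of Table 2, and these are pairwise non-isomorphic \cite{K}, \cite[\S2.2]{FK}. They consist of vector fields in an even variable $z$ and odd variables $\xi_1,\dots,\xi_N$.

\item[(F2)] Grade $\fs=\prod_{j\ge-d}\fs_j$ by $\deg z=d$ and $\deg\xi_i=1$. Every continuous automorphism preserves the filtration $(\fs_{\ge j})$. The group $G_0$ of graded automorphisms acts faithfully on $\fs_{-1}$ and is given in Table 2 \cite[\S\S2--4]{CK2}.

\item[(F3)] Let $\fe=\fs_\even$. The Lie algebra of even continuous derivations of $\fs$ is $\fd=\fe\rtimes\fo$. Here $\fo=0$ in types $W$, $K$, $E$, and $\fo={\mathfrak{sl}}_2\subseteq{\rm Lie}\,G_0$ for $S(1,2)'$. For $S(1,N)'$ with $N\ge3$, the algebra $\fo$ is spanned by $\sum\xi_i\p_{\xi_i}$ and, if $N$ is even, $\xi_1\cdots\xi_N\p_z$ \cite[Prop.~1.8]{CK1}.

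\item[(F4)] Put $T=-\ad\p_z$. Then $(\fs,T)$ is the annihilation algebra of the $k$-conformal superalgebra $\A_\fs$ of Table 2. In particular, $T$ is surjective with finite-dimensional kernel. The noncurrent finite simple $k$-conformal superalgebras $\A$ are those of Table 1. For each of them, $L(\A)$ is an extension of some $\fs$ by a finite-dimensional centre \cite{FK}.
\end{description}

We call this $\fs$ the {\em type} of $\A$. The algebras $S_{N,a}$ and $\widetilde S_N$ have type $S(1,N)'$, and $K_4'$ has type $K(1,4)$.

\begin{center}
Table 2\\[2mm]
\begin{tabular}{l|c|c|c|c}
$\fs$ & $\A_\fs$ & $d$ & $G_0$ & $\Out$\\ \hline
$W(1,N)$, $N\ne1$ & $W_N$ & 1 & $\GL_1\times\GL_N$ & $1$\\
$K(1,N)$, $N\ge1$ & $K_N$ & 2 & $\Gm\cdot{\bf O}_N$ & finite\\
$E(1,6)$ & $CK_6$ & 2 & $\Gm\cdot\SO_6$ & $1$\\
$S(1,2)'$ & $S_2$ & 2 & $\Gm\cdot\SO_4$ & $\PGL_2$\\
$S(1,N)'$, $N\ge3$ odd & $S_N$ & 1 & $\GL_1\times\GL_N$ & $\Gm$\\
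$S(1,N)'$, $N\ge4$ even & $S_N$ & 1 & $\GL_1\times\GL_N$ & $\Ga\rtimes\Gm$
\end{tabular}
\end{center}

We now define the last column. The homogeneous components of $\fd$ are finite-dimensional. Composing with linear forms on a ring $B$ therefore shows that the even continuous $B$-linear derivations of $\fs\hot B$ form $\fd\hot B$. Hence the group scheme of filtered automorphisms of $\fs$ is $G=\exp(\fd_{>0})\rtimes G_0$. Let $\Out$ be its quotient by the connected normal subgroup with Lie algebra $\fe_{\ge0}$.

This subgroup meets $G_0$ in the identity component in types $W$, $K$, $E$. It meets $G_0$ in one factor $\GL_2$ for $S(1,2)'$, and in the kernel of the character $(c,g)\mapsto c/\det g$ for the other $S(1,N)'$. That character is the weight of $\xi_1\cdots\xi_N\p_z$. This gives the groups in the table, and ${\rm Lie}\,\Out=\fd/\fe\simeq\fo$.

Put $\Gb=G/\exp(\fe_{>0})$. Thus $\Gb=G_0$, except that $\Gb=\Ga\rtimes G_0$ in the last row. Let $\chi$ be the character by which $G$ acts on the line $\fd/\fd_{\ge0}=\fe/\fe_{\ge0}$, which is spanned by $T$. Both $\chi$ and $G\to\Out$ factor through $\Gb$. There is an exact sequence of $G$-modules
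\begin{equation}\label{exact}
0\to\fe_{\ge0}\to\fd\to(\fd/\fd_{\ge0})\oplus(\fd/\fe)\to0.
\end{equation}

\begin{lemma}\label{maximal}
Let $M\ne0$ have linear growth and no proper open ideal. Then $M$ has a maximal proper closed ideal. The quotient by any such ideal is simple and infinite-dimensional.
\end{lemma}

\proof Fix $m\ge e$ with $M^m\ne M$. If a closed ideal $J$ satisfies $J+M^m=M$, then every $J+M^j$ is an open ideal, so $J$ is dense and $J=M$. Since $M^m$ has finite codimension, the union of a chain of proper closed ideals therefore lies in a proper open subspace. So Zorn's lemma applies. The quotient has no proper open ideal, so it is neither abelian nor finite-dimensional. \qed

\subsection{Cartan pairs and their data}

In this subsection the base is either a curve, with $B=k[Y]$ and $\Theta=\Theta_Y$, or a differential ring $B$, with $\Theta$ the free module on $\delta$.

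Let $P$ be a $G$-torsor over $B$ for the fpqc topology, and let $L$ be the twist of $\fs\hot B$ by $P$. The group $\exp(\fd_{>0})$ has a complete $G$-stable filtration with vector group quotients, and $\Spec B$ is affine. Hence $P$ reduces to $G_0$, and is trivial over an \'etale cover.

In a local trivialization, a continuous connection on $L$ by even derivations has the form $\nabla_v=v+a(v)$ with $a(v)\in\fd\hot B$. A change of trivialization replaces $a(v)$ by $ga(v)g^{-1}-v(g)g^{-1}$, and $v(g)g^{-1}\in\fd_{\ge0}\hot B$. So the two projections in (\ref{exact}) give a linear map $\iota$ from $\Theta$ to the line bundle $P_\chi=L_\even/L_{\even,\ge0}$, and a connection $\omega$ on the $\Out$-torsor induced by $P$.

\begin{definition}{\rm The pair $(L,\nabla)$ is a {\em Cartan pair of type $\fs$} if $\iota$ is an isomorphism. An {\em $\fs$-datum} is a triple $\cQ=(Q,\iota,\omega)$, where $Q$ is a $\Gb$-torsor, $\iota:\Theta\to Q_\chi$ is an isomorphism, and $\omega$ is a connection on the induced $\Out$-torsor.}
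\end{definition}

For instance, a $W(1,N)$-datum is a vector bundle of rank $N$. A $K(1,N)$-datum is such a bundle with a nondegenerate quadratic form valued in $\Theta$.

The successive approximation in the next proof is a version in families of the conjugation argument for surjective derivations in \cite[\S2.3]{FK}.

\begin{proposition}\label{cartan}
{\rm(i)} Isomorphism classes of Cartan pairs of type $\fs$ correspond bijectively to isomorphism classes of $\fs$-data.

{\rm(ii)} The continuous dual $C$ of a Cartan pair is a coalgebra. More precisely, $C=D\ot_BE$, where $E$ is a finitely generated projective $B$-module having $P_\chi^{\,*}\subseteq C$ as a direct summand.

{\rm(iii)} A Cartan pair over a differential ring becomes isomorphic to $L(\A_\fs\ot_kU)$ over some faithfully flat differential extension $U$.
\end{proposition}

\proof (i) Given a datum, reduce $Q$ to $G_0$ and let $P$ be the induced $G$-torsor. By (\ref{exact}), connections inducing $(\iota,\omega)$ exist locally and form a torsor under $\Theta^*\ot L_{\even,\ge0}$. This is a product of vector bundles on an affine scheme, so a global connection exists.

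Now take two pairs with isomorphic data. The isomorphism of $\Gb$-torsors lifts to the $G$-torsors, again because the kernel is prounipotent and the base is affine. So we have two connections on one $L$. By (\ref{exact}), $\nabla'-\nabla=\ad w$ with $w\in\Theta^*\ot L_{\even,\ge j}$ for some $j\ge0$.

The map ${\rm gr}_{j+d}L\to\Theta^*\ot{\rm gr}_jL$ induced by $\nabla$ is $B$-linear. Locally it is a unit times $T$, so it is surjective. Choose $b\in L_{\even,\ge j+d}$ with $-\nabla b\equiv w$ modulo terms of degree greater than $j$. Then
$$e^{\ad b}\,\nabla\,e^{-\ad b}=\nabla-\ad(\nabla b)-\tfrac12\ad[b,\nabla b]-\cdots$$
differs from $\nabla'$ by an element of $\Theta^*\ot\ad L_{\even,\ge j+1}$. Repeat this step. The product of the automorphisms $e^{\ad b}$ converges and carries $\nabla$ to $\nabla'$.

(ii) A reduction of $P$ to $G_0$ gives a grading $C=\bigoplus_{j\ge-d}C_j$. The connection raises degrees by at most $d$. Its top component $\Theta\ot C_{j-d}\to C_j$ is locally a unit times the transpose of $T$. So it is split injective, and it is bijective for large $j$. Choose complements $E_j$ to the images and put $E=\bigoplus E_j$. Then $D\ot_BE\to C$ is bijective on associated graded modules, hence bijective. Finally, $P_\chi^{\,*}$ is the even part of $C_{-d}=E_{-d}$.

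(iii) Let $H=\ker\chi\subseteq\Gb$. Since $\Theta$ is free on $\delta$, the pair $(Q,\iota)$ amounts to an $H$-torsor. We trivialize it by an \'etale cover, which we again call $B$. Then $\omega=\delta+a$ with $a\in\fo\ot B$. As $\fo$ commutes with $T$, it lies in ${\rm Lie}\,H$. Extend $\delta$ to $U=B\ot_kk[H]$ by $\delta(g)=-ag$, where $g\in H(U)$ is the universal point. Then $g$ trivializes the datum over $U$, and we conclude by (i) and (F4). \qed

\section{The classification}

We first study a simple algebra at the generic point of $X$. We then extend the structure found there over the closed points.

\subsection{The generic fibre}

\begin{lemma}\label{field}
Let $\F$ be a projective conformal superalgebra over a differential field, and let $L=L(\F)$.

{\rm(i)} If $\F$ is simple, then every proper closed $\nabla$-stable ideal of $L$ is finite-dimensional and central.

{\rm(ii)} If $L$ is not abelian and all its proper closed ideals are finite-dimensional, then $\F'$ is simple.
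\end{lemma}

\proof (i) Let $J$ be such an ideal, $C=C(\F)$ and $C_1=J^\perp\ne0$. Let $C_2/C_1$ be the torsion of $C/C_1$, so that $C_2$ is a direct summand of $C$. The cobracket induces a map from $C_2/C_1$ to the free module $(C\ot C)/(C_2\ot C_2)$, and this map must vanish. Thus $C_2$ is a subcoalgebra, and it corresponds to a nonzero quotient of $\F$. Hence $C_2=C$, and $J$ is finite-dimensional. The bracket $L\times J\to J$ is dual to a map from the torsion module $J^*$ to the free module $C\ot J^*$, so it is zero.

(ii) Let $I\ne0$ be an ideal of $\F$, and let $I_1/I$ be the torsion of $\F/I$. By Lemma \ref{leading}, $I_1$ is an ideal. It is a direct summand of the module $\F$, so $L(I_1)$ is an infinite-dimensional closed ideal of $L$. Hence $I_1=\F$. Thus $\F/I$ is torsion, hence abelian, and $I\supseteq\F'$.

In particular, $\F/\F'$ is torsion. Lemma \ref{leading} now shows that $\F'$ is not abelian, and that every ideal of $\F'$ is an ideal of $\F$. \qed

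\begin{proposition}\label{generic}
Let $\F$ be a simple projective $R$-conformal superalgebra, $K=k(X)$ and $L_K=L(\F_K)$. The centre $Z$ of $L_K$ is finite-dimensional. There are a canonical finite extension $K'/K$ and a canonical $K'$-structure on $L_K/Z$ for which $\nabla$ is a connection over $K'$ and $L_K/Z$ is a $K'$-form of an algebra $\fs$ of Table 2.
\end{proposition}

\proof Put $C=C(\F)$, and extend $\delta$ to an algebraic closure $\Kb$.

\step{1: $L_\Kb$ has no proper open ideal.} Otherwise $C\ot\Kb$ has a nonzero finite-dimensional subspace closed under $\Delta$. The sum of its Galois conjugates descends to such a subspace $E_K\subseteq C_K$. The module $E=E_K\cap C$ has finite rank and lies in a projective $R$-module, so it is finitely generated. As $C/E$ is flat, $E/{\mathfrak m}_xE$ is a nonzero finite-dimensional subspace of $C/{\mathfrak m}_xC$ closed under $\Delta$. Its annihilator is a proper open ideal of $M_x(\F)$, contrary to Corollary \ref{criterion}.

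\step{2: Every maximal proper closed ideal $J$ of $L_\Kb$ is $\nabla$-stable.} We argue as in the Cartan--Guillemin theorem. Let $\phi_n:L_\Kb\to L_\Kb/J$ be induced by $\nabla^n$, and put $J_n=\bigcap_{i<n}\ker\phi_i$. By Leibniz's rule, $J_n$ is a closed ideal on which $\phi_n$ is $\Kb$-linear and $L_\Kb$-equivariant. So $\phi_n(J_n)$ is a closed ideal of the simple algebra $L_\Kb/J$. For $a\in J_n$ and $b\in J_1=J$, we have
$$[a,b]\in J_{n+1},\qquad\phi_{n+1}[a,b]=(n+1)[\phi_na,\phi_1b].$$

Suppose $\phi_1(J)\ne0$. By induction, $\phi_n(J_n)=L_\Kb/J$ for all $n$. If $\sum_{i\le n}\p^ic_i=0$ with $c_i\in J^\perp$, then pairing with $J_n$ gives $c_n=0$. Thus $D_\Kb\ot J^\perp$ embeds in $C\ot\Kb$, which has finite rank. This is impossible, since $J^\perp$ is infinite-dimensional by Step 1.

\step{3: Conclusion.} Maximal proper closed ideals exist by Lemma \ref{maximal}. Their quotients are simple, so $L_\Kb$ maps onto the product of any finite number of these quotients. Hence the sum of the subspaces $J^\perp$ is direct. By Step 2 they are nonzero $D_\Kb$-submodules of $C\ot\Kb$, so there are finitely many of them.

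The intersection of the ideals $J$ in one Galois orbit descends to $K$. By Lemma \ref{field}(i) it is finite-dimensional and central. So there is only one orbit, and
$$(L_K/Z)\hot\Kb=\prod_JL_\Kb/J .$$
Let $K'$ be the ring of Galois invariants in the $\Kb$-span of the projections onto the factors. It is a field because the factors are permuted transitively. The projections commute with $\nabla$, so $\nabla$ is a connection over $K'$. Finally $(L_K/Z)\hot_{K'}\Kb$ is one of the factors, and (F1) applies. \qed

\subsection{The anchor}\label{anchorsec}

\begin{proposition}\label{anchor}
Let $C$ be a coalgebra on a curve $Y$ with function field $K$, and let $L$ be its dual. Suppose that $L_K$ is a $K$-form of $\fs$, and that no fibre $M_y$ has a proper open ideal. Then $(L,\nabla)$ is a Cartan pair of type $\fs$.
\end{proposition}

\proof By (F2), the filtration of $\fs\hot\Kb$ descends to $L_K$. Put $C_{\le j}=C\cap(L_{K,>j})^\perp$. These are finitely generated $k[Y]$-modules with union $C$, and each $C/C_{\le j}$ is flat.

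\step{1: Construction of the anchor $\rho$.} For $v\neq0$, the operator $\nabla_v$ does not preserve the filtration of $L_K$, since $C_K$ is not torsion. Now $\fd/\fd_{\ge0}=\fe/\fe_{\ge0}$ is a line. So for each even $\ell\in L_K$ there is a unique rational vector field $\rho(\ell)$ such that
$$\nabla_{\rho(\ell)}+\ad\ell\quad\hbox{preserves the filtration.}$$
The map $\rho$ is $K$-linear, with kernel $L_{K,\even,\ge0}$. Extending it by zero on the odd part, we regard it as a nonzero element of $C_K\ot\Theta_Y$. The same description holds over $K_y$. If $\nabla\ell=\nabla\ell'=0$, then
$$[\nabla_{\rho(\ell)}+\ad\ell,\ \nabla_{\rho(\ell')}+\ad\ell']=\nabla_{[\rho(\ell),\rho(\ell')]}+\ad[\ell,\ell'].$$
Thus $\rho:V_{y,\even}\to k((u))\p_u$ is a Lie algebra homomorphism, given by a nonzero differential operator. Let $\fw=\rho(M_{y,\even})$.

\step{2: $\rho$ has no poles.} Since $\fw$ is linearly compact, the $u$-adic orders of its elements are bounded below. A nonzero differential operator shifts the order of $u^n$ by a fixed integer for all large $n$. As $M_y$ is open, $\fw$ therefore contains elements of every sufficiently large order.

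Suppose that $w\in\fw$ has order $m<0$. Choose $w'\in\fw$ of order $n\not\equiv m$ modulo $m-1$. Since $[u^m\p_u,u^n\p_u]=(n-m)u^{n+m-1}\p_u$, the element $(\ad w)^iw'$ has order $n+i(m-1)$ for every $i$. This is a contradiction. So $\fw\subseteq\cO_y\p_u$ for all $y$, and $\rho\in C\ot\Theta_Y$ by Lemma \ref{lattice}(i).

\step{3: $\rho$ has no zeros.} Let $\mathfrak n$ be the kernel of $\rho$ on $M_{y,\even}$. An element of $\mathfrak n$ lies in $L_{\cO_y}$ and preserves the filtration of $L_{K_y}$. It therefore preserves each $C_{\le j}\ot\cO_y$. So it acts locally finitely on $C/{\mathfrak m}_yC$, the continuous dual of $M_y$.

By Lemma \ref{maximal} and (F1), $M_y$ has a quotient $\mathfrak t$ in Table 2. The Lie algebra ${\mathfrak t}_\even$ is perfect, because $\ad\p_z$ is surjective. Suppose that $\fw\subseteq u\cO_y\p_u$. Then the derived series of $\fw$ tends to zero, so $\fw$ has no nonzero perfect quotient by a closed ideal. Hence $\mathfrak n$ maps onto ${\mathfrak t}_\even$, and $\p_z$ acts locally finitely on the continuous dual of $\mathfrak t$. This is absurd, since it acts injectively and raises degrees.

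Thus $\rho\notin{\mathfrak m}_y(C\ot\Theta_Y)$ for every $y$. As $C$ is projective over $k[Y]$, the map $\rho:L_\even\to\Theta_Y$ is surjective.

\step{4: Local triviality.} Choose a $k[Y]$-linear section $\sigma$ of $\rho$, and put $\nabla'_v=\nabla_v+\ad\sigma(v)$. This is a connection on $L$ by derivations, and its dual preserves each vector bundle $C_{\le j}$.

Vector bundles with connection on $Y$ form a Tannakian category, neutralized by the fibre at a point $y$. This fibre functor and the forgetful functor become isomorphic over a faithfully flat $k[Y]$-algebra $U$ \cite[Thm.~3.2]{DM}. Applying this to the $C_{\le j}$ and to $\Delta$, we obtain an isomorphism of filtered Lie superalgebras
$$L_U\simeq M_y\hot U.$$
Map $U$ to an algebraically closed field $\Omega\supseteq K$. Then $M_y\hot\Omega\simeq\fs\hot\Omega$, so $M_y$ is simple. By (F1) and (F2), it is $\fs$ with its standard filtration. Hence $L$ is the twist of $\fs$ by a $G$-torsor. Finally $\iota\equiv-\sigma$ modulo $L_{\even,\ge0}=\ker\rho$, so $\iota$ is an isomorphism. \qed

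\subsection{The main theorem}

We need two constructions. First, let $x\in X$ and let $\fv$ be a finite-dimensional Lie superalgebra, viewed as a module over $R/{\mathfrak m}_x$. Put $\Cur_x\fv=D_X\ot_R\fv$, with $a_{(0)}b=[a,b]$ and $a_{(n)}b=0$ for $a,b\in\fv$ and $n>0$. This is the quotient of the current algebra $(\Cur\fv)\ot_kR$ by the ideal $D_X(\fv\ot{\mathfrak m}_x)$.

Second, let $Y\to X$ be a finite morphism of curves, with function fields $K'\supseteq K$. Let $\cQ$ be an $\fs$-datum on $Y$, with Cartan pair $(L,\nabla)$ and coalgebra $C$. Regard $L_{K'}$ as a Lie superalgebra over $K$. The trace identifies its continuous $K$-dual with $C_{K'}$, which is free of finite rank over $D_K$. Since $K'\ot_KK_x=\prod_{y\mapsto x}K_y$, we have $V_x=\prod_{y\mapsto x}V_y$ as Lie superalgebras. By Lemmas \ref{duality} and \ref{lattice}, the family $\prod_{y\mapsto x}M_y$ defines a projective $R$-conformal superalgebra $\tF$. We set
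$$\F(Y,\cQ)=\tF'.$$
If $Y=X$, then $\tF$ is just the algebra with $L(\tF)=L$. Passing to the derived algebra is needed because of $K_4$, which is not simple.

\begin{theorem}\label{main}
Let $X$ be a curve with a nowhere vanishing vector field $\delta$, and let $R=(k[X],\delta)$. The following is a complete list, without repetitions, of the finite simple $R$-conformal superalgebras up to isomorphism.
\begin{description}
\item[{\rm(i)}] The algebras $\Cur_x\fv$, where $x\in X$ and $\fv$ is a finite-dimensional simple Lie superalgebra, taken up to isomorphism.
\item[{\rm(ii)}] The algebras $\F(Y,\cQ)$, where $Y\to X$ is a finite morphism of curves, $\fs$ is in Table 2, and $\cQ$ is an $\fs$-datum on $Y$. The pair $(Y,\cQ)$ is taken up to isomorphism over $X$.
\end{description}
\end{theorem}

\proof The operators $a_{(n)}$ are $R$-linear. So the $R$-torsion of a conformal superalgebra is an ideal, and so are its primary components. A finite simple $\F$ is therefore either supported at one point or torsion-free over $R$.

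\step{1: Algebras supported at $x$.} By Kashiwara's theorem, $\F=D_X\ot_R\fv$, where $\fv$ is the finite-dimensional space killed by ${\mathfrak m}_x$. This space is closed under the products. Take $a,b\in\fv$ and $r\in{\mathfrak m}_x$ with $\delta(r)\notin{\mathfrak m}_x$. If the largest $n$ with $a_{(n)}b\ne0$ were positive, we would have $0=(ra)_{(n-1)}b=\delta(r)\,a_{(n)}b\ne0$. Hence $\F=\Cur_x\fv$. By Kashiwara's theorem again, its ideals correspond to those of $\fv$.

\step{2: The algebra $\F=\F(Y,\cQ)$ is simple.} The algebra $L_{K'}$ is simple over $K$, because a nonzero closed ideal $J$ contains the nonzero $K'$-ideal $[L_{K'},J]$. By Lemma \ref{field}(ii), $\F_K$ is simple. As a submodule of $\tF$, the algebra $\F$ is projective.

The inclusion $\F\subseteq\tF$ and the products $\tF\times\tF\to\F$ give continuous maps
$$q:M_x(\F)\to M_x(\tF),\qquad\beta:M_x(\tF)\times M_x(\tF)\to M_x(\F).$$
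The brackets of the two fibres are $\beta\circ(q\times q)$ and $q\circ\beta$. By (\ref{inverse}), the values of $\beta$ span a dense subspace. Since $M_x(\tF)$ is a finite product of copies of $\fs$, the map $q$ is surjective. Its kernel is the centre of $M_x(\F)$, and the brackets span a dense subspace of $M_x(\F)$.

An open ideal of $M_x(\F)$ maps onto $M_x(\tF)$. It therefore contains all brackets, and so it is not proper. Corollary \ref{criterion} shows that $\F$ is simple.

\step{3: Every torsion-free finite simple $\F$ occurs in (ii).} The algebra $\F_K$ is simple, so it is free over $D_K$ by Lemma \ref{leading}. Hence $\F$ is projective. Let $Z$, $K'$ and $\fs$ be as in Proposition \ref{generic}, and let $Y$ be the normalization of $X$ in $K'$.

Put $C=C(\F)$ and $\widetilde C=C\cap Z^\perp$. Since $Z$ is central and $C/\widetilde C$ is flat over $R$, we have $\Delta(C)\subseteq\widetilde C\ot\widetilde C$. So $\widetilde C$ is the coalgebra of a conformal superalgebra $\tF$. The map $\F\to\tF$ is injective, because $Z$ is finite-dimensional, and all products of $\tF$ lie in $\F$. As $\F=\F'$, we get $\F=\tF'$.

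Flatness also shows that $M_x(\F)\to M_x(\tF)$ is surjective. So $M_x(\tF)$ has no proper open ideal. It lies in $\prod_{y\mapsto x}V_y$, where the $V_y$ are formed from the $K'$-algebra $L(\F_K)/Z$. Put $M_y=M_x(\tF)\cap V_y$. Then $\prod_{y\mapsto x}M_y$ is an open ideal of $M_x(\tF)$, hence equal to it. It follows that no $M_y$ has a proper open ideal.

By Lemma \ref{lattice}, the $M_y$ are the fibres of a coalgebra on $Y$. Its dual is a Cartan pair by Proposition \ref{anchor}. If $\cQ$ is the datum of this pair, then $\F\simeq\F(Y,\cQ)$.

\step{4: There are no repetitions.} The construction of Step 3 is canonical. This includes the filtration of the Cartan pair, by (F2). Apply it to $\F=\F(Y,\cQ)$. The argument of Step 2 shows that $L(\F_K)/Z=L_{K'}$, and that the image of $M_x(\F)$ is $\prod_{y\mapsto x}M_y$. So we recover $Y$ and $(L,\nabla)$. Proposition \ref{cartan}(i) finishes the proof. \qed

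\section{Examples and applications}

We now pick out the forms among the algebras of Theorem \ref{main}, list them over the Laurent polynomials, and compare their superconformal algebras. Current algebras are left aside, since $(\Cur\fv)\ot_kR$ is not simple.

\subsection{Forms}

\begin{theorem}\label{forms}
Let $\A$ be a noncurrent finite simple $k$-conformal superalgebra of type $\fs$. Then $\cQ\mapsto\F(X,\cQ)$ is a bijection from isomorphism classes of $\fs$-data on $X$ to isomorphism classes of forms of $\A\ot_kR$.
\end{theorem}

\proof Suppose that $\F\ot_RU\simeq\A\ot_kU$ with $U$ faithfully flat. By descent, $\F$ is finite and $\F=\F'$. Moreover $\F$ is torsion-free over $R$, and $\F_K\subseteq\A\ot_k(K\ot_RU)$ is torsion-free over $D_K$. So $\F$ is projective, and $L(\F)_U\simeq L(\A)\hot U$.

It follows that $L(\F)_\Kb$ and each $M_x(\F)$ become isomorphic to $L(\A)\hot\Omega$ over suitable algebraically closed fields $\Omega$. By (F4) and (\ref{inverse}), every proper closed ideal of $L(\A)\hot\Omega$ lies in its finite-dimensional centre. Hence $\F$ is simple, by Lemma \ref{field}(ii) and Corollary \ref{criterion}. Also $L(\F)_\Kb$ has only one simple quotient, namely $\fs\hot\Kb$. Thus $K'=K$, and $\F\simeq\F(X,\cQ)$ for an $\fs$-datum $\cQ$, unique up to isomorphism.

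Conversely, every $\F(X,\cQ)$ is a form of $\A_\fs'\ot_kR$ by Proposition \ref{cartan}(iii). By the first part, $\A\ot_kR$ is one of these algebras. Any two of them become isomorphic over the tensor product of their splitting extensions. \qed

\subsection{Forms over the Laurent polynomials}

In this subsection $R=(k[t^{\pm1}],d/dt)$. The group $\Out(R)$ acts on $\fo\ot R$ by the gauge transformations $a\mapsto gag^{-1}-\delta(g)g^{-1}$.

\begin{theorem}\label{laurent}
The isomorphism classes of forms of $\A\ot_kR$ are as follows.
\begin{description}
\item[{\rm(i)}] There is one class for $W_N$ $(N\ne1)$ and for $CK_6$.
\item[{\rm(ii)}] There are two classes for $K_N$ $(N\ge1,\ N\ne4)$ and for $K_4'$.
\item[{\rm(iii)}] In type $S(1,N)'$ with $N\ge3$ odd, the classes are parametrized by $R/\Z t^{-1}$.
\item[{\rm(iv)}] In type $S(1,N)'$ with $N\ge4$ even, they are parametrized by pairs $(f,h)$. Here $f$ runs over representatives of $R/\Z t^{-1}$, and $h$ over the $k^\times$-orbits in $R/(\delta+f)R$.
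\item[{\rm(v)}] In type $S(1,2)'$, and in particular for the $N=4$ algebra, they are parametrized by the gauge orbits of $\PGL_2(R)$ in ${\mathfrak{sl}}_2(R)$.
\end{description}
Every isomorphism of $k$-conformal superalgebras between two of these forms is $R$-linear.
\end{theorem}

\proof A datum is a torsor under $H=\ker\chi$ together with a connection $\omega$. For the six rows of Table 2, the group $H$ is
$$\GL_N,\quad{\bf O}_N,\quad\SO_6,\quad\SO_4,\quad\GL_N,\quad\Ga\rtimes\GL_N.$$
By \cite{P}, $H^1(R,{\mathfrak G})=1$ for every reductive $R$-group scheme $\mathfrak G$. So all $H$-torsors are trivial unless $H={\bf O}_N$. In that case, twisting shows that the split surjection $H^1(R,{\bf O}_N)\to H^1(R,\Z/2\Z)=\Z/2\Z$ is bijective. Since $\fo=0$ in types $W$, $K$ and $E$, this proves (i) and (ii).

In type $S$, the map $H(R)\to\Out(R)$ is surjective. This is clear for $N\ge3$, and for $N=2$ it follows from $H^1(R,{\bf SL}_2)=1$. So the classes are the gauge orbits in $\fo\ot R$. This gives (v). It also gives (iii), since the logarithmic derivatives of units form $\Z t^{-1}$. In (iv), the element $(s,r)\in R\rtimes R^\times$ acts by
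$$(f,h)\mapsto\big(f_1,\ rh-(\delta+f_1)s\big),\qquad f_1=f-\delta(r)/r,$$
and the stated parametrization follows.

For the last assertion we use a variant of the centroid trick of \cite{KLP}. Let $\phi:\F_1\to\F_2$ be a $k$-conformal isomorphism, and put $\psi=\phi^{-1}t\phi-t$. This operator commutes with $\p$ and with all $a_{(n)}$. By (\ref{axioms}),
$$r\,a_{(n)}=\sum_j(-1)^j\big(\delta^{(j)}(r)a\big)_{(n+j)}\qquad(r\in R).$$
As $\F_1=\F_1'$, it follows that $\psi$ is $R$-linear.

So $\psi$ acts on $L(\F_1)_\Kb$, commuting with $\nabla$ and with the adjoint action. By Schur's lemma \cite[\S2.1]{FK}, it is a scalar $c$ modulo the centre. Then $\psi-c$ kills all brackets, so $\psi=c$. Since $\psi$ commutes with $\nabla$, we have $c\in k$. Now $t+c=\phi^{-1}t\phi$ is invertible on the nonzero projective $R$-module $\F_1$. Hence $c=0$. \qed

\begin{remark}{\rm Theorem \ref{laurent} contains the classifications of \cite{KLP}. For $N=2$ this is part (ii). Now let $\F$ be a form of $S_N\ot_kR$. By finiteness, $\F$ is split by $\widehat R$ if and only if it is split by some $k[t^{\pm1/m}]$. By the classification over that ring, this means that $\omega$ becomes trivial there. The automorphism group of the trivial connection is $\Out(k)$. So by Galois descent, these forms correspond to the conjugacy classes of elements of finite order in $\Out(k)$. For $S_2$ this group is $\PGL_2(k)$.}
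\end{remark}

\begin{example}\label{diag}{\rm For $f\in R$, let $\F_f$ be the form of the $N=4$ algebra given by ${\rm diag}(f/2,-f/2)\in{\mathfrak{sl}}_2(R)$. The adjoint connection has composition factors $\delta+f$, $\delta$ and $\delta-f$. Using this, the gauge transformation ${\rm diag}(t,1)$ and the Weyl reflection, we find that
$$\F_f\simeq\F_g\iff g\in\pm f+\Z t^{-1}.$$
The form $\F_f$ is split by $\widehat R$ exactly when $f\in{\mathbb Q}t^{-1}$. Thus the forms of \cite{KLP} come from the rational points of one line in this infinite-dimensional family.}
\end{example}

\subsection{Superconformal algebras}

We return to a general $X$. Let $\fg(Y,\cQ)$ be the quotient of $\Alg(\F(Y,\cQ))$ by its centre. We shall recover the points of $Y$ from subalgebras of finite codimension, as is classically done for Lie algebras of vector fields \cite{Gr}.

\begin{theorem}\label{lie}
The Lie superalgebra $\fg(Y,\cQ)$ is simple. We have $\fg(Y_1,\cQ_1)\simeq\fg(Y_2,\cQ_2)$ as abstract Lie superalgebras over $k$ if and only if the two data have the same type and $\cQ_1\simeq\gamma^*\cQ_2$ for some isomorphism $\gamma:Y_1\to Y_2$ of curves over $k$.
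\end{theorem}

\proof Write $\F=\F(Y,\cQ)$ and $\fg=\fg(Y,\cQ)$. Since $\delta$ vanishes nowhere, the series $\tau(f)$ span $R[z]/(z^m)$ over $R$ for every $m$. So for given $a,b\in\tF$ and $n$, there are $f_i,g_i\in R$ with
\begin{equation}\label{zero}
a_{(n)}b=\sum_i(f_ia)_{(0)}(g_ib).
\end{equation}
For a subspace ${\mathfrak n}\subseteq\Alg(\F)$, let $I({\mathfrak n})=\sum_{a\in\mathfrak n}a_{(0)}\F$. This is a $D_X$-submodule of $\F$, and its image in $\Alg(\F)$ is $[{\mathfrak n},\Alg(\F)]$.

\step{1: $\fg$ is simple and does not depend on the map $Y\to X$.} If $\mathfrak n$ is an ideal, then $I({\mathfrak n})$ is an ideal by (\ref{zero}). So $\mathfrak n$ is central or equal to $\Alg(\F)$.

Let $(L,\nabla)$ be the Cartan pair on $Y$, and let $\fh=\ker\nabla$. Both $\fh$ and $\Alg(\tF)$ consist of the horizontal elements of $L_{K'}$ that lie in every $M_y$, so they coincide. The map $\Alg(\F)\to\fh$ has central kernel, and its image is $[\fh,\fh]$ by (\ref{zero}).

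By the Chinese remainder theorem, $\Alg(\F)$ is dense in $\prod_xM_x(\F)$: this holds for free modules and passes to summands. Hence $[\fh,\fh]$ is a dense subalgebra of $\prod_yM_y$, and it has zero centre. Thus $\fg=[\fh,\fh]$. This proves simplicity and the ``if'' part.

\step{2: Every subalgebra ${\mathfrak b}\subseteq\Alg(\F)$ of finite codimension is open in the topology induced by $\prod_xM_x(\F)$.} The kernel $\mathfrak n$ of the action of $\mathfrak b$ on $\Alg(\F)/{\mathfrak b}$ has finite codimension. Put $I=I({\mathfrak n})$. For $a,b\in\F$, consider the differential operator
$$R\to\F_K/I_K,\qquad f\mapsto(fa)_{(0)}b=\sum_n\delta^{(n)}(f)\,a_{(n)}b.$$
It vanishes on a subspace of finite codimension, so all its coefficients vanish. Hence $I_K=\F_K$. By Lemmas \ref{duality} and \ref{lattice}, the image of $I$ in $\Alg(\F)$ is the intersection with the open subspace $\prod_xM_x(I)$. This image lies in $\mathfrak b$.

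\step{3: Recovering the curve.} Open subalgebras form a basis of neighbourhoods of zero in $\prod_xM_x(\F)$. By Step 2, the completion of $\fg$ with respect to its subalgebras of finite codimension is therefore a quotient of $\prod_xM_x(\F)$ by a central ideal. Dividing this completion by its centre gives $\prod_yM_y$, whose minimal closed ideals are the factors.

So an isomorphism $\phi:\fg_1\to\fg_2$ induces a bijection $\gamma:Y_1\to Y_2$ on closed points and continuous isomorphisms $\phi_y:M_y\to M_{\gamma(y)}$ with
$$\phi_y\big(a(y)\big)=(\phi a)\big(\gamma(y)\big)\qquad(a\in\fg_1).$$
In particular the types agree. By (F2), each $\phi_y$ preserves the filtrations.

By Proposition \ref{cartan}(ii), the anchor maps $\fh_\even$ onto $\Theta_Y$. Since the Lie algebra $\Theta_Y$ is perfect, the anchor also maps $\fg_\even$ onto $\Theta_Y$. Given $f\in k[Y_1]$ and $y_0\in Y_1$, choose even $a,b\in\fg_1$ with $\rho(b)(y_0)\ne0$ and $\rho(a)=f\rho(b)$. Then $a(y)-f(y)b(y)\in M_{y,\ge0}$ for all $y$. Applying $\phi_y$ gives
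$$\rho(\phi a)=(f\circ\gamma^{-1})\,\rho(\phi b)$$
at every point. As $\rho(\phi b)$ does not vanish at $\gamma(y_0)$, the function $f\circ\gamma^{-1}$ is regular there. By symmetry, $\gamma$ is an isomorphism of curves.

\step{4: Recovering the datum.} Identify the two curves by $\gamma$. The sections in $\fg_1$ span every fibre of the vector bundle $L_1/L_{1,>j}$, and the maps $\phi_y$ take them to regular sections. So the $\phi_y$ define isomorphisms of these vector bundles, and in the limit a filtered isomorphism $\Phi:L_1\to L_2$ extending $\phi$. The map $\Phi\nabla_v-\nabla_v\Phi$ is continuous and $k[Y]$-linear. It kills $\fg_1$, whose $k[Y]$-span is dense, so it is zero. Thus the Cartan pairs are isomorphic, and so are their data. \qed

The automorphisms of the curve $\Spec k[t^{\pm1}]$ are the substitutions $t\mapsto ct^{\pm1}$ with $c\in k^\times$. They multiply $d/dt$ by a square, so they fix the class of the trivial datum. Combining Theorems \ref{laurent} and \ref{lie}, we obtain the following.

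\begin{corollary}
Consider the forms of Theorem \ref{laurent} and their superconformal algebras modulo the centre. Forms of different types give non-isomorphic superalgebras, and so do the two forms of type $K(1,N)$. Two forms of type $S(1,N)'$ give isomorphic superalgebras if and only if their connections are gauge equivalent after a substitution $t\mapsto ct^{\pm1}$. In particular, for $b,b'\in k$, the $N=4$ forms $\F_{b/t}$ and $\F_{b'/t}$ of Example \ref{diag} give isomorphic superalgebras if and only if $b'\in\pm b+\Z$. \qed
\end{corollary}

\end{document}
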